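\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\capd}{\mathtt{cap}^{(d)}}
\newcommand{\capc}{\mathtt{cap}^{(c)}}
\newcommand{\ball}{\mathtt{Ball}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Ps}{\mathrm{P}}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tree}{\mathcal T}
\newcommand{\stree}{\widehat{\mathcal T}}
\newcommand{\RR}{\mathfrak R}
\newcommand{\En}{\mathcal E}
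\newcommand{\U}{\mathcal U}
\newcommand{\ww}{\overline w}
\newcommand{\wcv}{\xrightarrow{\rm (law)}}

\title{A necessary and sufficient condition for the convergence of the capacity of a critical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the range $R_n$ of a random walk on $\z^d$ indexed by a critical Galton--Watson tree with $n$ vertices, whose offspring law is attracted to a stable law of index $\alpha\in(1,2]$. In every dimension $3\le d<2+\frac{2\alpha}{\alpha-1}$, we characterize the step distributions for which the rescaled capacity of $R_n$ converges in law to the capacity of the range of the Brownian snake. When the offspring variance is finite, the step $X$ must be centered with finite variance, and must satisfy $\p(|X|>r)=o(r^{-3})$ if $d=3$, $\p(|X|>r)=o(r^{-2}/\log r)$ if $d=4$, and nothing more if $d=5$. This extends a theorem of Bai and Hu and proves their conjecture on heavy-tailed steps.
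\end{abstract}

\section{Introduction}

Fix $d\ge3$ and a random variable $X$ with law $\theta$ on $\z^d$. Given a rooted planar tree, place independent copies of $X$ on its edges, and call $V(u)$ the sum of these displacements along the path from the root to the vertex $u$. Our tree will be $\tree^{(n)}$, a Galton--Watson tree $\tree$ with offspring law $(p_i)_{i\ge0}$ conditioned to have $n$ vertices. The integer $n$ is always restricted to the values for which this makes sense. We study the range $R_n:=\{V(u):u\in\tree^{(n)}\}$ of this branching random walk through its capacity. Recall that for finite $A\subset\z^d$,
\[
\capd(A):=\sum_{x\in A}\Ps_x(S_k\notin A\text{ for all }k\ge1),
\]
where $(S_k)$ is under $\Ps_x$ a simple random walk started at $x$.

Suppose for a moment that $(p_i)$ is critical with finite variance. Le Gall and Lin \cite{LL1,LL2} found the asymptotics of $\#R_n$, for which the critical dimension is $4$. For the capacity it is $6$: Bai and Wan \cite{BW} obtained linear growth for $d\ge7$ and the order $n/\log n$ for $d=6$, and Bai and Hu \cite{BH1} identified the growth exponent for $d=3,4,5$. In these three dimensions, Bai and Hu \cite{BH} then proved that $n^{-(d-2)/4}\capd(R_n)$ converges in law to a multiple of the Newtonian capacity of the support of the integrated super-Brownian excursion (ISE). They assumed that $\theta$ is symmetric and has a finite moment of some order larger than $4$. This is close to the condition $\p(|X|>r)=o(r^{-4})$, which characterizes the uniform convergence of the discrete snake (Janson and Marckert \cite{JM}, Marzouk \cite{Mar}). They conjectured that their theorem remains valid for tails that vary regularly with exponent $4$.

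For offspring laws attracted to a stable law, Aurillard \cite{Aur} recently completed the determination of the critical dimension for $\#R_n$ and studied the branching capacity. We are not aware of a scaling limit for $\capd(R_n)$ in that setting.

The purpose of this paper is to find the exact condition on $\theta$. It is much weaker than a fourth moment, and it depends on the dimension. Our standing assumptions are:
\begin{equation}\label{hyp}
\begin{aligned}
&\text{$(p_i)$ has mean $1$, $p_1<1$, and is attracted to a stable law of index $\alpha\in(1,2]$;}\\
&3\le d<2+2\gamma,\quad\text{where }\gamma:=\alpha/(\alpha-1);\\
&\text{$\theta$ is not supported by an affine hyperplane.}
\end{aligned}
\end{equation}
Let $(W_k)$ be a random walk with $W_0=0$ and $\p(W_1=i-1)=p_i$. Choose an increasing sequence $(a_n)$ such that $W_n/a_n$ converges in law to the stable law with Laplace transform $\lambda\mapsto e^{\lambda^\alpha}$, and set
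\[
h_n:=n/a_n,\qquad b_n:=h_n^{1/2}.
\]
List the vertices of $\tree^{(n)}$ in lexicographic order as $u_0,\dots,u_{n-1}$, put $u_n:=u_0$, and write $|u|$ for the generation of $u$. By Duquesne's theorem \cite{Duq},
\begin{equation}\label{cvH}
\big(|u_{\lfloor nt\rfloor}|/h_n\big)_{0\le t\le1}\wcv(H_t)_{0\le t\le1}
\end{equation}
for the uniform topology. Here $H$ is the normalized excursion of the stable height process, which is continuous and vanishes only at $0$ and $1$.

When $\theta$ is centered with covariance matrix $\Gamma_\theta$, let $Z$ be the head of the Brownian snake driven by $H$. Given $H$, it is a continuous centered Gaussian process in $\R^d$ with $\mathrm{Cov}(Z_t,Z_{t'})=(\min_{[t,t']}H)\,\Gamma_\theta$ for $t\le t'$. Its range is $\RR:=\{Z_t:0\le t\le1\}$, and $\capc(\RR)$ denotes its Newtonian capacity. Finally, let $\hgt$ denote the height of a tree, and define for $x\ge1$
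\begin{equation}\label{defw}
q(x):=\p(\hgt(\tree)\ge x),\qquad w(x):=x^{(d-4)/2}q(x),\qquad \ww(x):=\sum_{1\le k\le x}w(k).
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}.

{\rm(i)} Let $\theta$ be centered with finite variance. Then
\begin{equation}\label{cv}
b_n^{2-d}\,\capd(R_n)\wcv\frac1d\,\capc(\RR)
\end{equation}
if and only if
\begin{equation}\label{C}
\p(|X|>r)=o\Big(\frac{w(r^2)}{\ww(r^2)}\Big),\qquad r\to\infty.
\end{equation}
In that case the limit is almost surely positive, and the expectations converge too.

{\rm(ii)} If $\theta$ has infinite variance or a nonzero mean, then $b_n^{2-d}\capd(R_n)\to\infty$ in probability.
\end{theorem}

If $(p_i)$ has finite variance $\sigma_p^2$, then $\gamma=2$, $q(x)\sim2/(\sigma_p^2x)$, and we may take $a_n=\sigma_p\sqrt{n/2}$. The set $\RR':=(\sqrt2/\sigma_p)^{1/2}\RR$ is then the rescaled support of ISE that appears in \cite{BH}, and the theorem reads as follows.

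\begin{corollary}\label{cor}
Assume \eqref{hyp} and $\sigma_p^2<\infty$, and let $\theta$ be centered with finite variance. The convergence
\[
n^{-\frac{d-2}4}\capd(R_n)\wcv\frac1d\,\capc(\RR')
\]
holds for $d=3$ if and only if $r^3\,\p(|X|>r)\to0$. It holds for $d=4$ if and only if $r^2\log r\;\p(|X|>r)\to0$. It always holds for $d=5$.
\end{corollary}

\begin{remark}
(i) A tail that varies regularly with exponent $4$ satisfies these conditions. The jumping snake of \cite{JM} adds to $\RR'$ countably many hairs, which have zero capacity. Corollary \ref{cor} therefore proves the conjecture made in item (iv) of the remark following Theorem 1.1 of \cite{BH}.

(ii) The condition for $d=4$ does not follow from finite variance. It fails if $\theta$ has, for all large $k$, an atom of mass $2^{-k}r_k^{-2}$ at a point of norm $r_k=2^{2^k}$.

(iii) In general $w$ varies regularly with index $(d-2)/2-\gamma$. Hence \eqref{C} is automatic for $d>2\gamma$. For $d<2\gamma$ it means that $\p(|X|>r)=o(w(r^2))$, where the right-hand side has index $-(2\gamma+2-d)$.

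(iv) For $d>2+2\gamma$ we have $\capd(R_n)\le n=o(b_n^{d-2})$, so the normalization in \eqref{cv} is trivial. We do not treat the critical dimension $d=2+2\gamma$, and we do not identify the limit points when \eqref{C} fails.
\end{remark}

Here is the heuristic behind \eqref{C}. About $n\,\p(|X|>b_n)$ edges carry a macroscopic jump, and each of them throws a small copy of the branching random walk away from the bulk. Such a copy reaches generation $k$ with probability $q(k)$, and then has capacity of order $k^{(d-2)/2}$. Summing over dyadic $k\le h_n$ gives a mean capacity of order $\ww(h_n)$. Condition \eqref{C} says that the total is negligible compared with $b_n^{d-2}\asymp n\,w(h_n)$.

Under \eqref{C}, the set $R_n/b_n$ need not be close to $\RR$, nor even tight. The upper bound, which in \cite{BH} comes from the convergence of the snake, thus needs a new argument. We cover the outlying points by balls of all sizes, and control the cost by a renewal inequality along ancestral lines.

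For the lower bound we use a coupling. Let $\theta$ be centered with finite variance. Given the tree, the positions of finitely many vertices are built from independent sums along the branches of the subtree that they span. By the central limit theorem, \eqref{cvH} therefore holds jointly with the convergence of the finite-dimensional marginals of $V(u_{\lfloor n\cdot\rfloor})/b_n$ to those of $Z$. By Skorokhod's theorem, we may realize all the branching random walks, $H$ and $Z$ on one probability space in such a way that, almost surely,
\begin{equation}\label{coupling}
\sup_{0\le t\le1}\big||u_{\lfloor nt\rfloor}|/h_n-H_t\big|\to0,\qquad V(u_{\lfloor nt\rfloor})/b_n\to Z_t\quad\text{for all rational }t.
\end{equation}
Write $K^\lambda$ for the closed $\lambda$-neighborhood of $K\subset\R^d$, and $\tau_A:=\inf\{k\ge0:S_k\in A\}$. For $\beta,\lambda>0$, put
\[
\RR_\beta:=\{y\in\RR:|y|\ge\beta\},\qquad D_n:=b_n(\RR_\beta)^\lambda\cap\z^d,\qquad \omega_n(\beta,\lambda):=\max_{x\in D_n}\Ps_x(\tau_{R_n}=\infty),
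\]
with $\max\emptyset:=0$. The next result does not require \eqref{C}.

\begin{theorem}\label{thm:inter}
Assume \eqref{hyp}, and let $\theta$ be centered with finite variance. Under the coupling \eqref{coupling}, for every $\beta>0$,
\[
\lim_{\lambda\to0+}\limsup_{n\to\infty}\e[\omega_n(\beta,\lambda)]=0.
\]
\end{theorem}

The idea of deducing the lower bound from such an estimate, and of proving it by an iteration over scales in the manner of Lawler \cite{Law}, is taken from \cite{BH}. There the maximum runs over all points near $R_n$. This is not suitable here, since a leaf that makes a large jump is an isolated point of the range. We work instead with the tree seen from a typical vertex, in the sense of Aldous \cite{Ald}. This requires neither symmetry nor a finite offspring variance.

\medskip
The paper proceeds as follows.

$\bullet$ Section \ref{s:pre} contains the tools on capacities and on conditioned trees.

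$\bullet$ Section \ref{s:main} derives Theorem \ref{thm:main} from Theorem \ref{thm:inter}.

$\bullet$ Section \ref{s:inter} proves Theorem \ref{thm:inter}.

\medskip
Throughout, $s:=(d-2)/2$, so that $s<\gamma$. We abbreviate $h_n,b_n$ to $h,b$, and $(X_k)$ is a random walk with step law $\theta$ started at $0$. The positive constants $c,C$ may depend on $d$, $\theta$ and $(p_i)$; subscripts indicate any further dependence. Closed Euclidean balls are written $\ball(x,r)$. In a tree, $\dist$ is the graph distance, $u^{(k)}$ is the ancestor of $u$ at distance $k$, and $\tree_v$ is the subtree formed by $v$ and its descendants. We use Potter's bounds and Karamata's theorem \cite{BGT} freely.

\section{Preliminaries}\label{s:pre}

\subsection{Capacity on the lattice}

The facts recalled in this paragraph can be found in \cite{LLim}. The Green function $G$ of $(S_k)$ satisfies
\[
G(x)\sim d\,g(x)\quad(|x|\to\infty),\qquad g(x):=\frac{\Gamma(d/2-1)}{2\pi^{d/2}}|x|^{2-d}.
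\]
For a finite measure $\nu$ on $\z^d$, let $|\nu|$ be its mass and $\En(\nu):=\sum_{x,y}G(x-y)\nu(x)\nu(y)$ its energy. The equilibrium measure $e_A$ of a finite set $A$ has mass and energy equal to $\capd(A)$, and $G*e_A(x)=\Ps_x(\tau_A<\infty)$. Moreover,
\begin{equation}\label{var}
\capd(A)=\max_\nu\big(2|\nu|-\En(\nu)\big)=\max_{\nu\ne0}\frac{|\nu|^2}{\En(\nu)},
\end{equation}
where $\nu$ is supported by $A$. Capacity is monotone and subadditive, and a lattice ball of radius $r\ge1$ has capacity of order $r^{d-2}$.

\begin{lemma}\label{l:pot}
There are $\kappa\ge4$ and $c>0$ such that the following holds for all finite $A,B\subset\z^d$, $x\in\z^d$ and $r\ge1$.

{\rm(i)} $\capd(A)\ge\capd(A\cup B)\big(1-\max_{y\in B}\Ps_y(\tau_A=\infty)\big)$.

{\rm(ii)} If $A\subset\ball(0,r)$ and $B\cap\ball(0,\kappa r)=\emptyset$, then $\capd(A\cup B)\ge\capd(A)+\frac14\capd(B)$.

{\rm(iii)} The function $\mathrm{Es}(r):=\max_{y\in\ball(x,r)\cap\z^d}\Ps_y(\tau_A=\infty)$ satisfies
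\[
\mathrm{Es}(r)\le\big(1-c\,r^{2-d}\capd(A\cap\ball(x,r))\big)\,\mathrm{Es}(\kappa r).
\]
\end{lemma}

\begin{proof}
(i) By the symmetry of $G$, we have $\sum_ye_{A\cup B}(y)\Ps_y(\tau_A<\infty)=\capd(A)$.

(ii) For $\kappa$ large, $G*e_A\le1/2$ on $B$. Take $\nu=e_A+\frac12e_B$ in \eqref{var}.

(iii) Let $A':=A\cap\ball(x,r)$ and $a:=r^{2-d}\capd(A')$. Then $G*e_{A'}\ge2ca$ on $\ball(x,r)$. For $\kappa$ large, $G*e_{A'}\le ca$ outside $\ball(x,(\kappa-1)r)$. So a walk started in the first ball hits $A'$ before leaving the second with probability at least $ca$. Apply the Markov property at the exit time.
\end{proof}

\subsection{Passage to the Newtonian capacity}

For compact $K\subset\R^d$, $\capc(K)$ is the inverse of the minimum of $\iint g(x-y)\nu(dx)\nu(dy)$ over probability measures on $K$. It is subadditive, and $\capc(K^\lambda)\downarrow\capc(K)$ as $\lambda\downarrow0$; see \cite{PS}. In particular $\capc(\RR_\beta)\uparrow\capc(\RR)$ as $\beta\downarrow0$.

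\begin{lemma}\label{l:det}
For compact $K$ and $\lambda>0$, all limit points of $b^{2-d}\capd(bK^\lambda\cap\z^d)$ as $b\to\infty$ lie between $\frac1d\capc(K)$ and $\frac1d\capc(K^\lambda)$.
\end{lemma}

\begin{proof}
Convolving a probability measure on $K$ with a smooth density supported in $\ball(0,\lambda)$ does not increase its energy. If $\psi$ is the resulting density, use $\nu(x)=\psi(x/b)$ in \eqref{var}. Convergence of Riemann sums gives the lower bound.

For the upper bound, normalize the equilibrium measure of $bK^\lambda\cap\z^d$ and contract it by the factor $b$. Along a subsequence it converges to a probability measure on $K^\lambda$. For every $M$ we have $b^{d-2}G(x)\ge(d-o(1))\min(g(x/b),M)$, uniformly in $x$. Integrate this inequality, let $b\to\infty$, and then let $M\to\infty$.
\end{proof}

\subsection{Conditioned trees}

Let $f$ be the generating function of $(p_i)$, and put
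\[
\varphi(x):=1-f'(1-x),\qquad m(x):=x/q(x),\qquad\text{so that}\quad w(x)=x^s/m(x).
\]

\begin{fact}\label{fact}
{\rm(i)} $\varphi$ varies regularly at $0$ with index $\alpha-1$, and $\varphi(q(k))\asymp1/k$. The function $m$ varies regularly with index $\gamma$, and $m(h_n)\asymp n$. In particular $n\,w(h)\asymp h^s=b^{d-2}$.

{\rm(ii)} $\sup_j\p(W_k=j)\le C/a_k$, $\p(W_n=-1)\ge c/a_n$, and $\p(\#\tree=k)=\frac1k\p(W_k=-1)$.

{\rm(iii)} $\hgt(\tree^{(n)})/h_n$ is bounded in every $L^p$, $p<\infty$. The size of the largest generation of $\tree^{(n)}$, divided by $a_n$, is tight.

{\rm(iv)} Almost surely, $H$ is H\"older continuous of every order less than $1/\gamma$, and $Z$ of every order less than $1/(2\gamma)$.
\end{fact}

For (i), the function $f(1-x)-(1-x)$ varies regularly with index $\alpha$, so it is equivalent to $x\varphi(x)/\alpha$. Slack's theorem \cite{Sla} then reads $\varphi(q(k))\sim\gamma/k$. The norming constants satisfy $\varphi(1/a_n)\asymp1/h_n$, whence $q(h_n)\asymp1/a_n$. Part (ii) is the local limit theorem \cite[Theorem 4.2.1]{IL} and the cycle lemma. Part (iii) is contained in \cite[Theorems 1 and 2]{Kor}. Part (iv) follows from \cite[Theorem 1.4.4]{DL} and Kolmogorov's criterion. As is customary (see \cite{Kor,Mar}), we use these results and \eqref{cvH} also for periodic offspring laws, along the admissible values of $n$.

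\begin{lemma}\label{l:fringe}
Let $F\ge0$ be a function of a finite tree and its displacements, and let $\eta\in(0,1)$. Then
\[
\e\sum_{v\in\tree^{(n)}}F(\tree_v)1_{\{\#\tree_v\le(1-\eta)n\}}\le C_\eta\,n\,\e F(\tree),\qquad
\e\,\#\{v\in\tree^{(n)}:\#\tree_v>n/2\}\le Ch.
\]
\end{lemma}

\begin{proof}
Let $\mathtt t$ be a tree with $k\le n$ vertices. By the cycle lemma (see Janson \cite{Jan}), the expected number of $v\in\tree^{(n)}$ with $\tree_v=\mathtt t$ is
\[
n\,\p(\tree=\mathtt t)\frac{\p(W_{n-k}=0)}{\p(W_n=-1)}\le Cn\,\p(\tree=\mathtt t)\frac{a_n}{a_{n-k}},\qquad a_0:=1.
\]
This gives the first bound. For $k>n/2$ we have $n\p(\#\tree=k)\le C/a_n$, so the second expectation is at most $C\sum_{j<n}1/a_j\le Ch$.
\end{proof}

We next show that most vertices follow the snake. Under \eqref{coupling}, put $\Delta_n(i):=|V(u_i)/b-Z_{i/n}|$ for $0\le i<n$.

\begin{lemma}\label{l:follow}
Let $\theta$ be centered with finite variance. For every $\varepsilon>0$, $\frac1n\#\{i:\Delta_n(i)>\varepsilon\}\to0$ in probability. If $\mathcal I_n$ is a set of indices determined by $\tree^{(n)}$ and $\#\mathcal I_n$ is tight, then $\max_{i\in\mathcal I_n}\Delta_n(i)\to0$ in probability.
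\end{lemma}

\begin{proof}
For an integer $N$, let $i':=\lfloor n\lfloor Ni/n\rfloor/N\rfloor$. We have
\[
\dist(u_{i'},u_i)\le|u_{i'}|+|u_i|-2\min_{i'\le k\le i}|u_k|+2.
\]
By \eqref{coupling} and the continuity of $H$ and $Z$, both $\max_i\dist(u_{i'},u_i)/h$ and $\max_i|V(u_{i'})/b-Z_{i/n}|$ tend to $0$ almost surely when $n\to\infty$ and then $N\to\infty$. Chebyshev's inequality gives
\[
\p\big(|V(u_i)-V(u_{i'})|>\varepsilon b/2\,\big|\,\tree^{(n)}\big)\le C\varepsilon^{-2}\dist(u_{i'},u_i)/h.
\]
The two claims follow, by Markov's inequality and by a union bound respectively.
\end{proof}

\subsection{The tree seen from a typical vertex}

Let $\stree$ be the following infinite tree \cite{Ald}. It has a spine $o=o_0,o_1,o_2,\dots$, in which $o_k$ is the parent of $o_{k-1}$. The vertex $o$ is the root of a copy of $\tree$. For $k\ge1$, $o_k$ has $\xi_k$ further children, where $\xi_k$ has generating function $f'$. Each of these children is the root of a copy of $\tree$, called a \emph{side tree}. All these objects are independent. The edges carry independent displacements with law $\theta$, and $V(o)=0$. If $F\ge0$ is a function of a tree with displacements and a marked vertex, and does not depend on the planar order, the many-to-one formula states that
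\begin{equation}\label{mto}
\e\sum_{u\in\tree,\,|u|=\ell}F(\tree,u)=\e F(\stree_{o_\ell},o).
\end{equation}
A property of a vertex $u$ is called \emph{$\ell$-local} if its indicator is such a function of $(\tree_{u^{(\ell)}},u)$.

\begin{lemma}\label{l:transfer}
For $\varepsilon,\delta>0$ there are events $\Omega_n$, determined by $\tree^{(n)}$, such that $\p(\Omega_n)\ge1-\varepsilon$ for large $n$ and, for every $\ell\le\delta h$ and every $\ell$-local property $\mathcal P$,
\[
\e\big[1_{\Omega_n}\#\{u\in\tree^{(n)}:|u|\ge2\delta h,\ u\text{ has }\mathcal P\}\big]\le C_{\varepsilon,\delta}\,n\,\p(o\text{ has }\mathcal P\text{ in }\stree).
\]
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the event that at least $\eta n$ vertices have generation less than $\delta h$. By \eqref{cvH}, its probability is at least $1-\varepsilon$ for $\eta$ small and $n$ large. On $\Omega_n$, if $|u|\ge2\delta h$, then $v=u^{(\ell)}$ satisfies $\#\tree_v\le(1-\eta)n$. Sum over $v$ and apply Lemma \ref{l:fringe} and \eqref{mto}.
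\end{proof}

By Esseen's concentration inequality \cite{Ess}, $\sup_x\p(X_k=x)\le Ck^{-d/2}$ for every $\theta$ as in \eqref{hyp}. Splitting at distance $\sqrt k$, we get $\sup_x\e G(x+X_k)\le C(1+k)^{-s}$. At least half of the path between two vertices lies on one ancestral line. Hence, given the tree,
\begin{equation}\label{green}
\e\,G(V(u)-V(v))\le C(1+\dist(u,v))^{-s}.
\end{equation}
This remains true if we also condition on the displacements of two given edges. We are thus led to the $\ell$-local quantity
\[
I_\ell(u):=\sum_{v:\,\dist(u,v)\le\ell}(1+\dist(u,v))^{-s}.
\]
Its mean is in general infinite in $\stree$, so we use a fractional moment.

\begin{lemma}\label{l:energy}
Let $\rho:=(\alpha-1)/4$. In $\stree$, we have $\p(w(\ell)I_{4\ell}(o)>x)\le Cx^{-\rho}$ for all $\ell\ge1$ and $x>0$.
\end{lemma}

\begin{proof}
Let $\mathrm{vol}_k$ be the number of vertices within distance $k$ of $o$, and $\Xi_k:=\xi_1+\dots+\xi_k$. By criticality, $\e[\mathrm{vol}_k\,|\,\Xi_k]\le3k(1+\Xi_k)$. For $x\ge1$, Fact \ref{fact}(i) gives
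\[
(1-e^{-1})\,\p(q(k)\Xi_k>x)\le1-f'\big(1-q(k)/x\big)^k\le k\,\varphi(q(k)/x)\le Cx^{-2\rho}.
\]
By Jensen's inequality, $\e[\mathrm{vol}_k^\rho]\le Cm(k)^\rho$. Now $I_{4\ell}(o)\le C\sum_kk^{-s}\mathrm{vol}_k$, where $k$ runs over the powers of $2$ in $[1,8\ell]$. Since $\rho<1$ and $w$ has negative index $s-\gamma$,
\[
\e\big[(w(\ell)I_{4\ell}(o))^\rho\big]\le C\sum_k(w(\ell)/w(k))^\rho\le C.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:inter}}\label{s:main}

Set $Y_n:=b^{2-d}\capd(R_n)$. In Sections \ref{s:upper}--\ref{s:nec}, $\theta$ is centered with finite variance, we work under the coupling \eqref{coupling}, and $Y:=\frac1d\capc(\RR)$.

\subsection{The upper bound}\label{s:upper}

In this subsection we assume \eqref{C}. We first build a nested family of nets in $\tree^{(n)}$. Let $\pi_0(u):=u$. For $j\ge1$, let $\pi_j(u)$ be the ancestor of $u$ in generation $4^j(\lfloor|u|/4^j\rfloor-1)^+$. Put $N_j:=\pi_j(\tree^{(n)})$.

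For $l\ge i$, the vertex $\pi_l(u)$ is an ancestor of $v=\pi_i(u)$, and is determined by $v$. We denote it by $v_l$. The distances $t_l:=|v|-|v_l|$ satisfy
\begin{equation}\label{times}
0=t_i\le t_{i+1}\le\cdots,\qquad t_l\le2\cdot4^l.
\end{equation}

For $j\ge1$, every $v\in N_j$ other than the root starts a line of descent of length $4^j$. The first halves of these lines are disjoint. Hence
\begin{equation}\label{net0}
\#N_j\le1+2\cdot4^{-j}\,\#\{v:\hgt(\tree_v)\ge4^j/2\}.
\end{equation}
Lemma \ref{l:fringe} and the relation $h\asymp nq(h)$ then give
\begin{equation}\label{net}
\e\,\#N_j\le Cn/m(4^j),\qquad1\le4^j\le h.
\end{equation}

\begin{proposition}\label{p:cover}
Let $M:=2\gamma+2$. There is $A\ge1$ with the following property. Let $0<\varepsilon\le1$ and $0<\eta\le(\varepsilon/A)^2$, and let $J$ be the largest integer with $4^J\le\eta h$. Then the set $R_n':=R_n\setminus\bigcup_{v\in N_J}\ball(V(v),2\varepsilon b)$ satisfies
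\[
\limsup_{n\to\infty}b^{2-d}\,\e[\capd(R_n')]\le C\eta\,\varepsilon^{-M}.
\]
\end{proposition}

The proof rests on a renewal inequality. Given $A\ge1$, define for $0\le i<j$ and $r>0$
\[
Q(i,j;r):=\sup\p\big(|X_{t_l}|>A2^l\text{ for all }i<l<j,\ |X_{t_j}|>r\big),
\]
where the supremum is over integer sequences satisfying \eqref{times}. Put $Q(i,j):=Q(i,j;A2^j)$ and $Q(i,i):=1$. Let also $\Theta(r):=\e[\min(1,|X|/r)^M]$.

\begin{lemma}\label{l:renewal}
With a constant $C$ that does not depend on $A$,
\[
Q(i,j;r)\le C\sum_{l=i}^{j-1}Q(i,l)\big[(2^l/r)^M+4^l\,\Theta(r)\big].
\]
\end{lemma}

\begin{proof}
We first claim that, for every bounded stopping time $T$,
\begin{equation}\label{stopped}
\p(|X_T|>r)\le C\big(r^{-M}\e[T^{M/2}]+\e[T]\,\Theta(r)\big).
\end{equation}
The probability that one of the first $T$ steps has norm larger than $r$ is at most $\e[T]\p(|X|>r)$. Replace such steps by $0$. The truncated steps have a mean of norm at most $\e|X|^2/r$. So the accumulated drift is at most $r/2$ unless $T>cr^2$, an event of probability at most $Cr^{-M}\e[T^{M/2}]$. By Rosenthal's inequality for martingales \cite[Theorem 2.12]{HH}, the centered truncated walk at time $T$ has $M$-th moment at most $C\e[T^{M/2}]+C\e[T]\,\e[|X|^M;|X|\le r]$. Markov's inequality now gives \eqref{stopped}.

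Let $\sigma$ be the first $l\in(i,j)$ with $|X_{t_l}|\le A2^l$, or $\sigma:=j$ if there is none. Put $T:=t_\sigma$. The event defining $Q(i,j;r)$ implies $|X_T|>r$. For $i\le l<j$ we have $\p(\sigma=l+1)\le Q(i,l)$, and $T\le8\cdot4^l$ on this event. Insert these bounds in \eqref{stopped}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cover}]
The function $w(r^2)/\ww(r^2)$ varies regularly with index $-\max(2,2\gamma-2s)>-M$. Since $\Theta(r)=Mr^{-M}\int_0^rx^{M-1}\p(|X|>x)\,dx$, condition \eqref{C} and Karamata's theorem give
\begin{equation}\label{Theta}
\Theta(r)=o\big(w(r^2)/\ww(r^2)\big).
\end{equation}

\emph{Step 1: solving the renewal inequality.} Let
\[
F_j:=\frac1{w(4^j)}\sum_{i=0}^jw(4^i)Q(i,j).
\]
By regular variation, $\sum_{l<j}w(4^l)2^{lM}\le Cw(4^j)2^{jM}$ and $\sum_{l<j}4^lw(4^l)\le C\ww(4^j)$. Multiply the inequality of Lemma \ref{l:renewal} by $w(4^i)$, sum over $i$, and exchange the two sums. We get
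\begin{equation}\label{sumQ}
\sum_{i<j}w(4^i)Q(i,j;r)\le C\big[w(4^j)(2^j/r)^M+\ww(4^j)\Theta(r)\big]\max_{l<j}F_l,
\end{equation}
where $C$ does not depend on $A$. Take $r=A2^j$. As $\Theta$ is nonincreasing, \eqref{Theta} yields
\[
F_j\le1+\big(CA^{-M}+o(1)\big)\max_{l<j}F_l,\qquad j\to\infty.
\]
We now fix $A$ so that $CA^{-M}\le1/4$. Then $\sup_jF_j<\infty$.

\emph{Step 2: the covering.} For $i<J$, call $v\in N_i$ \emph{exposed} if
\[
|V(v)-V(v_l)|>A2^l\ \text{ for all }i<l<J,\qquad\text{and}\qquad|V(v)-V(v_J)|>\varepsilon b.
\]
Given the tree, this has probability at most $Q(i,J;\varepsilon b)$.

Start from any vertex $u$, viewed as an element of $N_0$. As long as the current vertex $v$ has level less than $J$ and is not exposed, move to a vertex $v_l$ for which the corresponding inequality fails. The level increases at each move. If we stop at an exposed $v\in N_i$, then $|V(u)-V(v)|\le\sum_{l\le i}A2^l\le2A2^i$. Otherwise we reach some $v\in N_J$, and $|V(u)-V(v)|\le A2^J+\varepsilon b\le2\varepsilon b$.

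Thus $R_n'$ is covered by the balls $\ball(V(v),2A2^i)$, where $i<J$ and $v\in N_i$ is exposed. Such a ball has capacity at most $C4^{is}$. By \eqref{net} and \eqref{sumQ},
\[
\e[\capd(R_n')]\le Cn\sum_{i<J}w(4^i)Q(i,J;\varepsilon b)\le Cn\big[w(4^J)\,\eta^{M/2}\varepsilon^{-M}+\ww(h)\Theta(\varepsilon b)\big].
\]
For large $n$, $w(4^J)\le C\eta^{-\gamma}w(h)$. By \eqref{Theta}, $\ww(h)\Theta(\varepsilon b)=o(w(h))$. Since $nw(h)\asymp b^{d-2}$ and $M/2-\gamma=1$, the proof is complete.
\end{proof}

For fixed $\eta$, $\#N_J$ is tight by \eqref{net}. By Lemma \ref{l:follow}, with probability tending to $1$, all the points $V(v)$, $v\in N_J$, lie in $b\RR^\varepsilon$. On this event,
\[
\capd(R_n)\le\capd(b\RR^{3\varepsilon}\cap\z^d)+\capd(R_n').
\]
Apply Lemma \ref{l:det} and Proposition \ref{p:cover}, and let $n\to\infty$, then $\eta\to0$, then $\varepsilon\to0$. We obtain
\begin{equation}\label{upper}
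(Y_n-Y)^+\to0\quad\text{in probability.}
\end{equation}

We also claim that $(Y_n)$ is uniformly integrable. With $\varepsilon=1$ we have $Y_n\le C\#N_J+b^{2-d}\capd(R_n')$, and the last term has mean at most $C\eta$ for large $n$. So it suffices to show that $\#N_J$ is uniformly integrable for each fixed $\eta$. Let $0<y<1/2$, and split the vertices counted in \eqref{net0} according to the size of $\tree_v$. Each generation contains at most $1/y$ vertices with $\#\tree_v>yn$. These contribute at most $C_\eta(\hgt(\tree^{(n)})+1)/(yh)$ to $\#N_J$, which is bounded in $L^2$. By Lemma \ref{l:fringe} and Fact \ref{fact}(ii)--(iii), the others contribute on average at most
\[
\frac{C_\eta n}{h}\sum_{k\le yn}\frac1{ka_k}\Big(\frac{h_k}{h}\Big)^\gamma\le C_\eta\,y^{1-1/\alpha}
\]
for large $n$. As $y$ is arbitrary, the claim follows.

\subsection{The lower bound}

Here we do not assume \eqref{C}. By Lemma \ref{l:pot}(i),
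\begin{equation}\label{keylow}
Y_n\ge\big(1-\omega_n(\beta,\lambda)\big)\,b^{2-d}\capd(R_n\cup D_n).
\end{equation}
By Lemma \ref{l:det}, for every $\lambda>0$, almost surely,
\begin{equation}\label{Dn}
\liminf_{n\to\infty}b^{2-d}\capd(D_n)\ge\tfrac1d\capc(\RR_\beta),
\end{equation}
and the right-hand side increases to $Y$ as $\beta\downarrow0$. Theorem \ref{thm:inter} therefore gives
\begin{equation}\label{lower}
(Y-Y_n)^+\to0\quad\text{in probability.}
\end{equation}

Under \eqref{C}, it follows from \eqref{upper}, \eqref{lower} and uniform integrability that $Y_n\to Y$ in $L^1$. If $\RR_\beta\ne\emptyset$, then $D_n$ contains a lattice ball of radius $\lambda b/2$ for large $n$, so that $Y_n\ge c\lambda^{d-2}(1-\omega_n(\beta,\lambda))$. Since $\RR\ne\{0\}$ almost surely, Theorem \ref{thm:inter} shows that $Y>0$ almost surely. This proves all of Theorem \ref{thm:main}(i) except the necessity of \eqref{C}.

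\subsection{Necessity of the tail condition}\label{s:nec}

We will use test measures carried by vertices around which the tree is not too dense. Given $\delta_0,\Lambda>0$ and $0<\delta\le\delta_0/4$, put $\ell:=\lfloor\delta h\rfloor$ and, for $1\le k\le\ell$,
\[
\U_k:=\{u\in\tree^{(n)}:|u|\ge2\delta_0h,\ w(k)I_{4k}(u)\le\Lambda,\ w(\ell)I_{4\ell}(u)\le\Lambda\}.
\]
All these sets are contained in $\U:=\U_\ell$. By definition and regular variation, for large $n$,
\begin{equation}\label{short}
\sum_{u,v\in\U,\ \dist(u,v)\le\ell}(1+\dist(u,v))^{-s}\le\frac{\Lambda n}{w(\ell)}\le C\Lambda\,\delta^{\gamma-s}n^2h^{-s}.
\end{equation}

\begin{lemma}\label{l:thin}
For every $\varepsilon>0$ there are $\delta_0\in(0,1)$ and $\Lambda$ such that, for every $\delta\le\delta_0/4$ and all large $n$, with probability at least $1-\varepsilon$,
\begin{equation}\label{many}
\sum_{k\le\ell}w(k)\,\#\U_k\ge\tfrac12n\,\ww(\ell),\qquad\text{and in particular}\quad\#\U\ge n/2.
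\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cvH}, for $\delta_0$ small and $n$ large, with probability at least $1-\varepsilon/3$ at most $n/4$ vertices have generation less than $2\delta_0h$. Apply Lemma \ref{l:transfer} with $(\varepsilon/3,\delta_0)$, together with Lemma \ref{l:energy}. For each $k\le\ell$, the expected number on $\Omega_n$ of the remaining vertices that are not in $\U_k$ is at most $C_{\varepsilon,\delta_0}\Lambda^{-\rho}n$. Multiply by $w(k)$, sum over $k$, and use Markov's inequality with $\Lambda$ large.
\end{proof}

Suppose now that \eqref{C} fails, so that $p:=\p(|X|>r)\ge c\,w(r^2)/\ww(r^2)$ along a sequence $r\to\infty$. Fix $\delta_0$ and $\Lambda$ as in Lemma \ref{l:thin} with $\varepsilon=1/20$. By Fact \ref{fact}(iii), for a suitable $\Lambda'$ and large $n$, the event
\[
E_n:=\{\text{\eqref{many} holds and }\hgt(\tree^{(n)})\le\Lambda'h\}
\]
has probability at least $9/10$. In the rest of this subsection, constants may depend on $\Lambda$ and $\Lambda'$.

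We will choose a large $K$, and then a small $\delta$. To each $r$ in our sequence we associate an admissible $n$ with $b\sim r/K$, and all limits are taken along these $n$. By regular variation, $np\,\ww(h)\ge2c_Kh^s$ for some $c_K>0$. Since the variance is finite, $ph\to0$, and so $np(\ww(h)-\ww(\ell))\le C_\delta\,ph\,nw(h)=o(h^s)$. Therefore, for large $n$,
\begin{equation}\label{mu}
\mu:=np\,\ww(\ell)\ge c_Kh^s,
\end{equation}
where $c_K$ does not depend on $\delta$.

\emph{Step 1: weights on subtrees.} Let $v$ be a vertex other than the root. Say that $u\in\tree_v$ has \emph{rank} $k:=|u|-|v|+1$. Define a measure $\chi_v$ on $\tree_v$ by $\chi_v(u):=w(k)$ if $u$ has rank $k\le\ell$ and $u\in\U_k$, and $\chi_v(u):=0$ otherwise. Then
\begin{equation}\label{sumchi}
\sum_v\chi_v(u)=\sum_{k\le\ell}w(k)1_{\{u\in\U_k\}}\le\ww(\ell)1_{\{u\in\U\}}.
\end{equation}

Suppose that $\chi_v$ charges a vertex $u$ of rank $k\in[2^i,2^{i+1})$. All vertices with rank in this interval are within distance $4k$ of $u$. Their number is thus at most $(1+4k)^s\Lambda/w(k)$, and their total weight is at most $C2^{is}$. Summing over $i$, the vertices of rank at most $k$ have total weight at most $Ck^s$. In particular $|\chi_v|\le C\ell^s$.

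Next, if $\chi_v$ charges $u$ and $u$ has rank $k$, then
\[
\sum_{u'\text{ of rank}\le k}\chi_v(u')(1+\dist(u,u'))^{-s}\le C.
\]
Indeed, the ranks in $[k/2,k]$ contribute at most $Cw(k)I_{4k}(u)\le C$. The vertices of smaller rank are at distance at least $k/2$ from $u$, and have total weight at most $Ck^s$. By symmetry,
\begin{equation}\label{self}
\sum_{u,u'}\chi_v(u)\chi_v(u')(1+\dist(u,u'))^{-s}\le C|\chi_v|.
\end{equation}

\emph{Step 2: the capacity created by large jumps.} Let $X(v)$ be the displacement on the edge between $v$ and its parent. Consider the following measure on $R_n$:
\[
\nu:=\sum_v1_{\{|X(v)|>r\}}\sum_u\chi_v(u)\,\delta_{V(u)}.
\]
We compute conditionally on the tree, on the event $E_n$. By \eqref{many}, \eqref{sumchi} and \eqref{mu},
\[
\mu/2\le\e|\nu|\le\mu,\qquad\mathrm{Var}\,|\nu|\le p\sum_v|\chi_v|^2\le C\ell^s\mu\le C\delta^s\mu^2/c_K.
\]
For $u\in\tree_v$, the vector $V(u)-X(v)$ is centered and independent of $X(v)$. If $|X(v)|>r$ and $|V(u)|\le r/2$, its norm exceeds $r/2$. By Chebyshev's inequality,
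\[
\e\,\nu(\ball(0,r/2))\le C\mu h/r^2\le C\mu/K^2.
\]
For the energy we use \eqref{green}. The terms that involve the same $v$ twice are bounded by \eqref{self}, and the others by \eqref{sumchi} and \eqref{short}:
\[
\e\,\En(\nu)\le C\mu+Cp^2\,\ww(\ell)^2\sum_{u,u'\in\U}(1+\dist(u,u'))^{-s}\le C_{K,\delta}\,\mu^2h^{-s}.
\]

Choose $K$ large and then $\delta$ small. With conditional probability at least $4/5$, the restriction of $\nu$ to the complement of $\ball(0,r/2)$ then has mass at least $\mu/4$ and energy at most $10C_{K,\delta}\mu^2h^{-s}$. By \eqref{var}, there is $c_*>0$ such that, for large $n$,
\begin{equation}\label{dust}
\p\big(\capd(R_n\setminus\ball(0,r/2))\ge c_*b^{d-2}\big)\ge7/10.
\end{equation}

\emph{Step 3: conclusion.} We may take $K$ so large that $\RR^1\subset\ball(0,K/(3\kappa))$ with probability at least $9/10$. On this event, $D_n\subset\ball(0,r/(2\kappa))$ for $\lambda\le1$ and large $n$. By \eqref{keylow}, \eqref{dust} and Lemma \ref{l:pot}(ii), with probability at least $3/5$,
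\[
Y_n\ge\big(1-\omega_n(\beta,\lambda)\big)\big(b^{2-d}\capd(D_n)+c_*/4\big).
\]
Take $\beta$ small and then $\lambda$ small. By \eqref{Dn} and Theorem \ref{thm:inter}, $\p(Y_n\ge Y+c_*/8)\ge1/2$ for all large $n$ in our sequence. Together with \eqref{lower}, this gives $\limsup\e[e^{-Y_n}]<\e[e^{-Y}]$ along the sequence. Hence \eqref{cv} fails, and Theorem \ref{thm:main}(i) is proved. \hfill$\Box$

\subsection{Infinite variance or nonzero mean}

We prove Theorem \ref{thm:main}(ii). Lemma \ref{l:thin} and \eqref{short} involve only the tree, and \eqref{green} holds for every $\theta$ as in \eqref{hyp}. Fix $\varepsilon>0$, take $\delta_0,\Lambda$ from Lemma \ref{l:thin}, and let $\nu:=\sum_{u\in\U}\delta_{V(u)}$. We claim that for fixed $\delta$,
\begin{equation}\label{far}
\sum_{u,v:\,\dist(u,v)>\ell}\e\big[G(V(u)-V(v))\,\big|\,\tree^{(n)}\big]=o(n^2h^{-s})\quad\text{in probability.}
\end{equation}
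Admit this. By \eqref{green} and \eqref{short}, $\e[\En(\nu)\,|\,\tree^{(n)}]\le C\Lambda\delta^{\gamma-s}n^2h^{-s}$ with probability tending to $1$. Then \eqref{var} and \eqref{many} give $Y_n\ge c\,\varepsilon\Lambda^{-1}\delta^{s-\gamma}$ with probability at least $1-3\varepsilon$, for large $n$. Since $\delta$ is arbitrarily small and $s<\gamma$, this shows that $Y_n\to\infty$ in probability.

To prove \eqref{far}, condition on the tree and let $\dist(u,v)>\ell$. The vector $\zeta:=V(u)-V(v)$ is the sum of $\pm X_k$, with $k=\lceil\ell/2\rceil$, and of an independent vector. Thus $\sup_x\p(\zeta=x)\le C_\delta h^{-d/2}$. For $A\ge1$ and large $n$, we split at the radii $b/A$ and $Ab$ to get
\[
h^s\,\e G(\zeta)\le C_\delta A^{-2}+CA^{d-2}\,\p(|\zeta|\le Ab)+CA^{2-d}.
\]
It is therefore enough to show that, for fixed $A$, $\p(|\zeta|\le Ab)\to0$ uniformly over all but $o(n^2)$ of these pairs.

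Suppose that the variance is infinite. Let $\widetilde X$ be the symmetrization of a coordinate of $X$ with infinite variance. Esseen's inequality \cite{Ess} gives
\[
\sup_x\p(|X_k-x|\le Ab)\le CAb\,\big(k\,\e[\widetilde X^2;|\widetilde X|\le Ab]\big)^{-1/2}\to0.
\]
Suppose instead that the variance is finite and $\e X\ne0$. Then $\zeta$ has mean $(|u|-|v|)\e X$, and variance at most $C\,\hgt(\tree^{(n)})$, which is $O(h)$ in probability. Chebyshev's inequality handles the pairs whose generations differ by more than $h^{3/4}$. By Fact \ref{fact}(iii), the number of the other pairs is $O(nh^{3/4}a_n)=o(n^2)$ in probability. \hfill$\Box$

\section{Intersection probabilities}\label{s:inter}

In this section $\theta$ is centered with finite variance. We show that, around almost every vertex, the range has capacity comparable to that of a ball at many scales. The exceptional vertices are so rare that they cannot fill the neighborhood of any point of $\RR_\beta$.

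\subsection{A single scale}

\begin{lemma}\label{l:one}
There is $A_0\ge1$ such that, for the unconditioned tree $\tree$ and every integer $\ell\ge1$,
\[
\p\Big(\capd\big(V(\tree)\cap\ball(0,A_0\sqrt\ell)\big)\ge\ell^s/A_0\Big)\ge q(\ell)/A_0.
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of $u\in\tree$ such that $\ell\le|u|<2\ell$ and
\[
|V(u)|\le\Lambda\sqrt\ell,\qquad w(\ell)I_{4\ell}(u)\le\Lambda,\qquad w(\ell)\sum_{v:\,\dist(u,v)\le4\ell}G(V(u)-V(v))\le\Lambda^2.
\]
Apply \eqref{mto} in each generation $k\in[\ell,2\ell)$, and note that the last two quantities can only increase when $\stree_{o_k}$ is replaced by $\stree$. We bound the three failure probabilities by Chebyshev's inequality, by Lemma \ref{l:energy}, and by \eqref{green} with Markov's inequality, respectively. For $\Lambda$ large, this gives
\[
\e\,\#U\ge\ell\,(1-C\Lambda^{-2}-C\Lambda^{-\rho}-C\Lambda^{-1})\ge\ell/2.
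\]
Any two vertices of $U$ are within distance $4\ell$, so $\#U\le(1+4\ell)^s\Lambda/w(\ell)\le C\Lambda m(\ell)$. Also $\p(U\ne\emptyset)\le q(\ell)=\ell/m(\ell)$. Hence
\[
\ell/2\le\ell/4+C\Lambda m(\ell)\,\p\big(\#U\ge m(\ell)/4\big),
\]
so the last probability is at least $c\,q(\ell)/\Lambda$. The measure $\sum_{u\in U}\delta_{V(u)}$ has energy at most $\Lambda^2\#U/w(\ell)$. When $\#U\ge m(\ell)/4$, \eqref{var} thus gives $\capd(V(U))\ge\ell^s/(4\Lambda^2)$.
\end{proof}

In $\stree$, let $\mathcal B_L$ be the set of points $V(v)-V(o_L)$, where $v$ runs over the side trees attached to $o_{L+1},\dots,o_{4L}$. The sets $\mathcal B_{4^j}$, $j\ge0$, are independent.

\begin{lemma}\label{l:block}
For every $\varepsilon>0$ there is $A_1\ge1$ such that, for all large $L$,
\[
\p\Big(\capd\big(\mathcal B_L\cap\ball(0,A_1\sqrt L)\big)\ge L^s/A_1\Big)\ge1-\varepsilon.
\]
\end{lemma}

\begin{proof}
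Let $\ell:=\lceil\eta L\rceil$ with $\eta\in(0,1)$. Call a side tree successful if, seen from its root, it realizes the event of Lemma \ref{l:one}. By Fact \ref{fact}(i), the probability that none of the side trees in question is successful is at most
\[
f'\big(1-q(\ell)/A_0\big)^{3L}\le\exp\big(-3L\varphi(q(\ell)/A_0)\big)\le e^{-cL/\ell}.
\]
This is less than $\varepsilon/2$ for $\eta$ small and $L$ large. Success is independent of the displacements on the path, of length at most $3L+1$, from $o_L$ to the root of the side tree. By Chebyshev's inequality, the root of the first successful tree is located within $C_\varepsilon\sqrt L$ of $V(o_L)$, except with probability $\varepsilon/2$.
\end{proof}

\subsection{Many scales}

Let $j_n$ be the largest integer with $4^{j_n}\le h$. For an integer $K\ge1$, put $\mathcal J:=\{j_n-2K,\dots,j_n-K-1\}$. Given $A\ge1$, a scale $j\in\mathcal J$ is \emph{good} for the vertex $u$ if
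\[
\capd\big(V(\tree_v)\cap\ball(V(u),A2^j)\big)\ge4^{js}/A,\qquad\text{where }v:=u^{(4^{j+1})}.
\]
Call $u$ \emph{poor} if fewer than $K/2$ scales of $\mathcal J$ are good for it. This property is $4^{j_n-K}$-local.

\begin{lemma}\label{l:poor}
For every $N\ge1$ there is $A$ such that, for all $K\ge1$,
\[
\limsup_{n\to\infty}\p(o\text{ is poor in }\stree)\le2\cdot2^{-NK}.
\]
\end{lemma}

\begin{proof}
By independence, the probability that the event of Lemma \ref{l:block} fails at $L=4^j$ for at least $K/4$ values of $j\in\mathcal J$ is at most $2^K\varepsilon^{K/4}$. We choose $\varepsilon$, and hence $A_1$, so that this is at most $2^{-NK}$.

By the central limit theorem, $\sum_{j\in\mathcal J}2^{-j}|V(o_{4^j})|$ converges in law as $n\to\infty$ to
\[
\sum_{i=0}^{K-1}2^{-i}|\mathsf B_{4^i}|\le2|\mathsf B_1|+2\sum_{i=1}^{K-1}2^{-i}|\mathsf B_{4^i}-\mathsf B_{4^{i-1}}|,
\]
where $\mathsf B$ is a Brownian motion with covariance $\Gamma_\theta$. The terms on the right are independent and have uniformly bounded exponential moments. So the limit is at least $A_2K/4$ with probability at most $C^Ke^{-A_2K/4}$. This is at most $2^{-NK}$ for a large $A_2$ that does not depend on $K$.

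Outside these two exceptional events, more than $K/2$ scales $j\in\mathcal J$ satisfy both the event of Lemma \ref{l:block} and $|V(o_{4^j})|\le A_22^j$. These scales are good with $A:=A_1+A_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inter}}

Let $N:=16\gamma$, and let $A$ be given by Lemma \ref{l:poor} for the exponent $N+1$. Fix $\beta,\varepsilon>0$. Since $Z$ vanishes wherever $H$ does, we can choose $\delta>0$ so that, with probability at least $1-\varepsilon$,
\begin{itemize}
\item[(a)] $H_t\ge4\delta$ whenever $|Z_t|\ge\beta$.
\end{itemize}
Put $\lambda:=4^{-K}/6$. For all large $K$, and then all large $n$, each of the following holds with probability at least $1-2\varepsilon$:
\begin{itemize}
\item[(b)] $|Z_t-Z_{t'}|\le\lambda$ and $|H_t-H_{t'}|\le\delta$ whenever $|t-t'|\le2^{-NK}$;
\item[(c)] at most $2^{-NK}n/4$ vertices of generation at least $2\delta h$ are poor;
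\item[(d)] at most $2^{-NK}n/4$ indices $i$ have $\Delta_n(i)>\lambda$, and $|u_i|/h\ge H_{i/n}-\delta$ for all $i$.
\end{itemize}
Indeed, (b) holds because $H$ and $Z$ are H\"older continuous of order $1/(4\gamma)$, and $2^{-NK/(4\gamma)}=16^{-K}$. For (c), we have $4^{j_n-K}\le\delta h$ when $K$ is large. By Lemmas \ref{l:transfer} and \ref{l:poor}, the expected number of such vertices on $\Omega_n$ is at most $C_{\varepsilon,\delta}2^{-(N+1)K}n$, and we apply Markov's inequality. Finally, (d) follows from Lemma \ref{l:follow} and \eqref{coupling}.

Assume (a)--(d), and let $x\in D_n$. There is $t$ with $|Z_t|\ge\beta$ and $|x-bZ_t|\le\lambda b$. At least $2^{-NK}n-2$ indices $i$ satisfy $|i/n-t|\le2^{-NK}$. By (a), (b) and (d), they all have $|u_i|\ge2\delta h$. By (c) and (d), we can choose one of them such that $u_i$ is not poor and $\Delta_n(i)\le\lambda$. Then
\[
|x-V(u_i)|\le3\lambda b\le2^{j_n-2K}.
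\]

Apply Lemma \ref{l:pot}(iii) to the set $R_n$, with center $V(u_i)$. For every scale $j$ that is good for $u_i$,
\[
\mathrm{Es}(A2^j)\le(1-cA^{1-d})\,\mathrm{Es}(\kappa A2^j).
\]
Let $k_0:=\lceil\log_2\kappa\rceil$. Among the good scales we can select at least $K/(2k_0)$ that differ pairwise by at least $k_0$. Since $\mathrm{Es}$ is nondecreasing, iterating along them gives
\[
\Ps_x(\tau_{R_n}=\infty)\le\mathrm{Es}(A2^{j_n-2K})\le(1-cA^{1-d})^{K/(2k_0)}.
\]
This holds for all $x\in D_n$. Consequently, for all large $K$,
\[
\limsup_{n\to\infty}\e[\omega_n(\beta,4^{-K}/6)]\le7\varepsilon+(1-cA^{1-d})^{K/(2k_0)}.
\]
The constant $A$ does not depend on $K$, and $\omega_n$ is nondecreasing in $\lambda$. Letting $K\to\infty$ and then $\varepsilon\to0$ proves the theorem. \hfill$\Box$

\end{document}
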